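\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\begin{document}
\title{The Sharp Threshold for Regularization by Boundary Noise
in Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a noise that acts only through the Neumann boundary
condition can restore uniqueness for a scalar reaction-diffusion equation.
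We show that it can, in every dimension, and we find the exact threshold.
Uniqueness holds for all initial data and all reaction terms with modulus of
continuity $(\kappa+o(1))\,r\log^2 r$ if and only if
$\kappa R^2<4\log^2(1+\sqrt2)$, where $R$ is the largest distance of a point
of the domain from the forced part of the boundary. Below the threshold,
uniqueness holds path by path and the solution is H\"older continuous in the
data, in mean. At and above it, uniqueness in law can fail.

If the initial condition avoids the singularities of the reaction term, then
one Brownian motion on an arbitrarily small part of the boundary regularizes
even upward jumps. We apply the results to Gompertz-type growth and to
ignition kinetics.
\end{abstract}

\section{Introduction}

Random forcing often enters a reaction-diffusion model through the boundary,
for example as a fluctuating heat flux through a wall, or as a random
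exchange between a population and its surroundings. Noise in the bulk is
known to restore uniqueness for equations that have many solutions without
it. We ask whether noise on the boundary can do the same.

On a smooth bounded domain $G\subset\mathbb{R}^d$ we study
\begin{eqnarray}
\partial_t u&=&\Delta u+f(t,x,u)\qquad\text{for } 0<t\le T,\ x\in G,\notag\\
\partial_\nu u&=&\varphi\,\partial_t V(t)\qquad\qquad\ \
\text{for } 0<t\le T,\ x\in\partial G,\label{SPDE}\\
u(0)&=&u_0.\notag
\end{eqnarray}
The reaction term $f$ is bounded, the profile $\varphi\ge0$ may have
arbitrarily small support $\Gamma\subset\partial G$, and $V$ is a Wiener
process, in the simplest case a single real Brownian motion.

Without noise, uniqueness holds if the modulus of continuity $\omega$ of $f$
in $u$ satisfies Osgood's condition $\int_0 dr/\omega(r)=\infty$, and it may
fail otherwise. See Fujita and Watanabe \cite{FW}. In the scale
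$\omega(r)=r|\log r|^p$ the borderline is $p=1$. Equations with boundary
noise and regular coefficients were solved by Da Prato and Zabczyk
\cite{DZ}, Sowers \cite{Sow}, and Schnaubelt and Veraar \cite{SV}.

Regularization by noise goes back to Zvonkin \cite{Zv}, and its path-by-path
form to Davie \cite{Dav}. Gy\"ongy and Pardoux \cite{GP} treated the
one-dimensional heat equation with measurable drift and space-time white
noise. For this equation Butkovsky and Mytnik \cite{BM} proved path-by-path
uniqueness, and Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} allowed
distributional drifts. Catellier and Harang \cite{CH} used irregular
perturbations that are constant in space. Recently, Addona, Bignamini,
Orrieri and Scarpa \cite{ABOS} and Anzeletti, Butkovsky, Gerencs\'er and
Shaposhnikov \cite{ABGS} extended the Hilbert space theory of Da Prato and
Flandoli \cite{DF} to general H\"older drifts in higher dimensions.

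In all these regularization results the noise acts throughout the domain,
and the proofs use that its effect in a short time $t$ is at least a power of
$t$. This is still so for the finite degenerate chains of Chaudru de Raynal
and Menozzi \cite{CM}. Boundary noise, however, has an effect of size at most
$e^{-c/t}$ at any interior point. To our knowledge it has been open whether
it gives uniqueness for any class of reaction terms beyond the deterministic
theory.

We answer this question and determine how far the effect goes. Let $\kappa_+$
and $\kappa_-$ be the best constants such that
\[
-(\kappa_-+o(1))\,r\log^2r\le f(t,x,u+r)-f(t,x,u)\le(\kappa_++o(1))\,r\log^2r
\]
as $r\downarrow0$, and let $R$ be the largest distance, measured inside $G$,
of a point from $\Gamma$. There are two cases.

\textit{First case}: If the initial condition is arbitrary, then the noise
regularizes all reaction terms with given finite constants $\kappa_\pm$ if
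and only if
\begin{equation}
\frac{\kappa_+}{\kappa_-}\,\sinh^2\Big(\frac{R\sqrt{\kappa_-}}{2}\Big)<1 .
\label{threshold}
\end{equation}
For $\kappa_-=0$ this is to be read as $\kappa_+R^2<4$. Thus the borderline
moves from $p=1$ to $p=2$. In particular, boundary noise does not regularize
all H\"older continuous reaction terms, for any exponent below one.

\textit{Second case}: If $f$ is Lipschitz near the graph of $u_0$, then
$\kappa_-<\infty$ is enough. No bound on the upward increments is needed, so
$f$ may have jumps through which the solution passes. The exponent $2$ in the
definition of $\kappa_-$ is again optimal.

As an illustration, take $G=(0,1)$ with a white noise flux at $x=0$ and no
flux at $x=1$. Let $f(u)=\kappa u\log^2u$ on $[0,e^{-2}]$, extended by
constants. Without noise there are infinitely many solutions with $u_0=0$ for
every $\kappa>0$. With noise of any positive intensity, Theorem \ref{thm1}
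gives uniqueness for all initial conditions if $\kappa<4$, but not if
$\kappa>4$. If the same flux is applied at both ends, the critical value is
$16$.

The main new tool is a comparison principle for equations that have no
uniqueness: below the threshold, an arbitrarily small additional boundary
flux lifts every solution above every solution of the original problem, up to
a small error. The Cameron--Martin theorem then shows that the extremal
solutions coincide. Combining comparison with a change of measure goes back
to \cite{GP}. There the drift is removed by Girsanov's theorem, which is not
possible here. The use of strict ordering to get generic uniqueness is
familiar from mean curvature flow \cite{ES}, where selection by noise was
studied in \cite{SY}. The idea of weighing the noise against the extremal
Peano solution appears in \cite{DeF,CM}. The critical role of $r\log^2r$ for
propagation with absorption is classical \cite{Kal}, and a Hamilton--Jacobi
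description of this nonlinearity was used for blow-up by Galaktionov and
V\'azquez \cite{GV}.

Section 2 contains the assumptions, and Section 3 the linear theory and the
extremal solutions. In Section 4 we derive the threshold formally and state
the theorems. Section 5 bounds the penetration of a boundary signal from
below and from above, and Section 6 bounds the square of the stochastic
convolution. Sections 7 and 8 contain the proofs of the two theorems, each
followed by an application.

\section{Definitions and assumptions}

Throughout, $d\ge1$, the domain $G$ is bounded and connected with smooth
boundary and outer normal $\nu$, and $u_0\in C(\Gb)$. We write $d\xi$ for the
surface measure and $d_G(x,y)$ for the length of a shortest curve in $\Gb$
from $x$ to $y$. Positive constants $c,C$ may change from line to line.

\begin{assumption}\label{noise}
The function $\varphi\in C(\partial G)$ is nonnegative and not identically
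zero, and
\[
V(t)=\beta_0(t)+\sum_{j\ge1}e_j\beta_j(t),\qquad e_j\in C(\partial G),\quad
\sum_{j\ge1}\|e_j\|_\infty<\infty,
\]
with independent standard Brownian motions $\beta_j$. The $e_j$ may all
vanish.
\end{assumption}

By a \emph{path} we mean a $\frac25$-H\"older continuous map
$V:[0,T]\to C(\partial G)$ with $V(0)=0$. Almost every realization of the
noise is a path. We put
\[
\Gamma=\operatorname{supp}\varphi,\qquad \rho(x)=d_G(x,\Gamma),\qquad
R=\max_{\Gb}\rho .
\]

\begin{definition}
For $q\ge1$ let $\Lambda_q(r)=r|\log r|^q$ on $(0,e^{-q}]$, let
$\Lambda_q(r)=0$ for $r\le0$, and let $\Lambda_q(r)=\Lambda_q(e^{-q})$ for
$r\ge e^{-q}$. We write $\Lambda=\Lambda_2$. For $a>0$ and $s\ge0$ let
\[
\Psi_a(s)=\frac1a\sinh^2\Big(\frac{s\sqrt a}{2}\Big),\qquad
\Psi_0(s)=\frac{s^2}{4}.
\]
\end{definition}

On $[0,\infty)$ the function $\Lambda_q$ is nondecreasing and concave, hence
subadditive. The function $\Psi_a$ is increasing and convex, and
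\begin{equation}
(\Psi_a')^2=\Psi_a+a\Psi_a^2 .\label{eikonal}
\end{equation}

For the nonlinearity we use the one-sided moduli
\[
\omega_\pm(r)=\sup\big\{\pm\big(f(t,x,u+s)-f(t,x,u)\big):\
0\le s\le r,\ \text{all } t,x,u\big\}.
\]

\begin{assumption}\label{drift}
The function $f:[0,T]\times G\times\mathbb{R}\to\mathbb{R}$ is Borel
measurable, $|f|\le M$ for some $M$, and $\omega_-(r)\to0$ as $r\to0$.
\end{assumption}

We often omit the arguments $t,x$ of $f$, and we define
\[
\kappa_\pm=\kappa_\pm(f)=\limsup_{r\downarrow0}
\frac{\omega_\pm(r)}{\Lambda(r)}\in[0,\infty].
\]
Since $f$ is bounded, for $a_\pm>\kappa_\pm$ there is an $L$ with
\begin{equation}
\omega_\pm(r)\le H_\pm(r):=a_\pm\Lambda(r)+Lr_+\qquad\text{for all } r\ge0 .
\label{H}
\end{equation}
Note that $H_\pm(r)=0$ for $r\le0$.

\section{Random boundary flux and extremal solutions}

Let $P_t$ be the Neumann heat semigroup and $p_t(x,y)$ its kernel. We use two
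known facts. For $0<t\le2T$, $x,y\in\Gb$ and $j\ge0$ the Gaussian bounds
\begin{equation}
p_t(x,y)\ge ct^{-d/2}e^{-C|x-y|^2/t},\qquad
|\partial_t^jp_t(x,y)|\le C_jt^{-j-d/2}e^{-c|x-y|^2/t}\label{gauss}
\end{equation}
hold (see \cite{GS}). Moreover, the lower bound in Varadhan's formula,
\begin{equation}
p_t(x,y)\ge\exp\Big(-\frac{d_G(x,y)^2+o(1)}{4t}\Big)\qquad\text{as } t\to0,
\label{varadhan}
\end{equation}
holds uniformly on compact subsets of $G\times G$ (see \cite{Nor}). For
$e\in C(\partial G)$ put
\[
k_e(t,x)=\int_{\partial G}p_t(x,\xi)\varphi(\xi)e(\xi)\,d\xi,\qquad k=k_1,
\qquad z(t)=\int_0^tk(s)\,ds .
\]
Thus $z$ is the response to the constant flux $\varphi$. It is continuous on
$[0,T]\times\Gb$ and positive for $t>0$. From (\ref{gauss}) and the semigroup
property we get
\begin{equation}
|\partial_t^jk_e|\le C_j\|e\|_\infty t^{-j-1/2},\qquad P_rk(s)=k(r+s),\qquad
P_{t-s}z(s)\le z(t).\label{kz}
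\end{equation}

\begin{lemma}\label{lemheat}
Fix $r,h>0$. As $t\to0$, the function $z(t)$ on $\{\rho\le h\}$ and the
function $P_t1_{\{\rho\le r\}}$ on $\{\rho\le r+h\}$ are uniformly bounded
below by $\exp(-(h^2+o(1))/4t)$.
\end{lemma}

\begin{proof}
First, (\ref{varadhan}) is uniform on $\Gb\times\Gb$. Indeed, for small
$\delta$ every point of $\Gb$ is within distance $C\delta$ of a ball of
radius $\delta$ in $G$ that has distance at least $\delta$ from $\partial G$.
Apply the Chapman--Kolmogorov equation through two such balls with times
$\delta t$, $(1-2\delta)t$, $\delta t$. Using (\ref{gauss}) for the outer
factors and (\ref{varadhan}) for the middle one, we lose only $C\delta/t$ in
the exponent.

By compactness, the integrals of $\varphi$ over the $d_G$-balls of radius
$\delta$ centred in $\Gamma$ have a positive lower bound. Integrating
(\ref{varadhan}) over such a ball and over the times in $[(1-\delta)t,t]$,
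and then letting $\delta\to0$, gives the claim for $z$. If $\rho(x)\le r+h$
and $\delta<r$, a shortest curve from $x$ to $\Gamma$ contains a point $y$
with $\rho(y)\le r-\delta$ and $d_G(x,y)\le h+\delta$. Integrating over the
$d_G$-ball of radius $\delta$ around $y$ gives the second claim.
\end{proof}

\begin{definition}\label{defsol}
For a path $V$ and $x\in\Gb\setminus\Gamma$ the stochastic convolution is
\[
Z(t,x)=\int_0^t\int_{\partial G}\partial_sp_s(x,\xi)\,\varphi(\xi)\,
V(t-s,\xi)\,d\xi\,ds .
\]
A \emph{solution} of (\ref{SPDE}) for this path is a function $u=Z+v$ with
$v\in C([0,T]\times\Gb)$ and
\[
v(t)=P_tu_0+\int_0^tP_{t-s}f(s,\cdot,u(s))\,ds .
\]
We call (\ref{SPDE}) \emph{well posed} if it has exactly one solution for
almost every path, and this solution is adapted to $V$.
\end{definition}

Integration by parts shows that $Z$ is the usual stochastic convolution of
\cite{DZ}. Away from $\Gamma$ it is smooth in $x$ and solves the heat
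equation with zero flux and $Z(0)=0$. It may be unbounded near $\Gamma$.
Well-posedness in our sense implies strong existence, pathwise uniqueness and
uniqueness in law.

We write $V^\eps(t)=V(t)+\eps t$. This shift replaces $Z$ by $Z+\eps z$. The
Cameron--Martin theorem for $\beta_0$ gives, for bounded measurable $F$ and
$|\eps|\le1$,
\begin{equation}
|\E F(V^\eps)-\E F(V)|\le(e^{\eps^2T}-1)^{1/2}\|F\|_\infty
\le C|\eps|\,\|F\|_\infty .\label{CM}
\end{equation}
The difference $w$ of a solution for $V^\eps$ and a solution for $V$ is
continuous on $[0,T]\times\Gb$ and solves a problem of the form
\begin{equation}
\partial_tw=\Delta w+g,\qquad\partial_\nu w=\eps\varphi,\qquad g\in L^\infty.
\label{lin}
\end{equation}
By this we mean $w(t)=P_tw(0)+\eps z(t)+\int_0^tP_{t-s}g(s)\,ds$, which is
equivalent to the usual weak formulation.

We use the maximum principle in the following standard form.

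\begin{lemma}\label{lemmax}
Let $U$ be relatively open in $\Gb$. Let $w\in C([t_0,t_1]\times\overline U)$
be a weak solution of $\partial_tw=\Delta w+g$ in $U$, with bounded $g$ and
zero flux on $U\cap\partial G$. If $g\le Cw$ almost everywhere on $\{w>0\}$,
and $w\le0$ at time $t_0$ and on $\overline U\setminus U$, then $w\le0$.
\end{lemma}

\begin{proof}
For $\delta>0$ test the equation for $e^{-Ct}w$ with $(e^{-Ct}w-\delta)_+$,
which has compact support in $(t_0,t_1]\times U$. Its $L^2$-norm is
nonincreasing, hence zero.
\end{proof}

Let $f_*\le f\le f^*$ be the lower and upper semicontinuous envelopes of $f$
in the variable $u$.

\begin{lemma}\label{lemext}
Under Assumptions \ref{noise} and \ref{drift} there are, for every path,
solutions $\uu\le\ou$ of (\ref{SPDE}) with $f_*$ and $f^*$ in place of $f$.
They are adapted, and every solution of (\ref{SPDE}) lies between them. If
$\uu=\ou$ almost surely, then (\ref{SPDE}) is well posed. If not, and $f$ is
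continuous in $u$, then $\uu$ and $\ou$ are solutions with different laws.
\end{lemma}

\begin{proof}
Put
\[
f^n(u)=\sup_{r}\big(f(r)-n|u-r|\big),\qquad
f_n(u)=\inf_{r}\big(f(r)+n|u-r|\big).
\]
As $\omega_-(0+)=0$, it is enough to use rational $r$, so these functions are
measurable. They are bounded by $M$ and $n$-Lipschitz in $u$, their lower
moduli are at most $\omega_-$, and $f^n\downarrow f^*$, $f_n\uparrow f_*$.
Picard iteration gives adapted solutions $u^n$ and $u_n$ for these reaction
terms. By Lemma \ref{lemmax} we have $u_n\le u_{n+1}\le u^{n+1}\le u^n$, and
$u_n\le u\le u^n$ for every solution $u$. Let $\uu$ and $\ou$ be the limits.
For $n\ge j$,
\[
f^n(\ou)-\omega_-(u^n-\ou)\le f^n(u^n)\le f^j(u^n).
\]
Hence $f^n(u^n)\to f^*(\ou)$, and by dominated convergence $\ou$ solves the
equation with $f^*$. The argument for $\uu$ is symmetric.

If $\uu=\ou=u$, we subtract the two equations and integrate over $G$. This
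gives $f_*(u)=f^*(u)$ almost everywhere, so $u$ solves (\ref{SPDE}). If
$\uu\ne\ou$ with positive probability, then $\E\uu(t,x)<\E\ou(t,x)$ at some
point with $x\in G$.
\end{proof}

We write $\uu[V]$ and $\ou[V]$ when the path matters, and keep the notation
$f_n,f^n,u_n,u^n$ of this proof.

\section{The threshold and main theorems}

We begin with a formal calculation, which is not used in the proofs. For
small $t$ a signal from $\Gamma$ has the form $w=e^{-\psi(x)/t}$. At worst it
is absorbed according to $\partial_tw=\Delta w-\kappa_-w\log^2w$. The terms
of order $t^{-2}$ give $|\nabla\psi|^2=\psi+\kappa_-\psi^2$, and so
$\psi=\Psi_{\kappa_-}(\rho)$ by (\ref{eikonal}). On the other hand, two
solutions can separate like the nonzero solution $e^{-1/(\kappa_+t)}$ of
$y'=\kappa_+y\log^2y$. The signal is the larger of the two in the whole
domain exactly if $\kappa_+\Psi_{\kappa_-}(R)<1$. This is (\ref{threshold}).

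\subsection{First case: arbitrary initial conditions}

For finite $\kappa_\pm$ define
\[
\theta_*=\sup_{\eta>0}\ \Psi_{\kappa_-}(\eta)
\Big(\frac1{\Psi_{\kappa_-}(R+\eta)}-\kappa_+\Big).
\]
This number is positive below the threshold, and it equals $1$ if
$\kappa_\pm=0$.

\begin{theorem}[Uniqueness I]\label{thm1}
Let Assumption \ref{noise} hold.

(a) Suppose that $f$ satisfies Assumption \ref{drift}, that $\kappa_\pm$ are
finite, and that $\kappa_+\Psi_{\kappa_-}(R)<1$. Then (\ref{SPDE}) is well
posed for every $u_0\in C(\Gb)$. Moreover, for each $\theta\in(0,\theta_*)$
there is a constant $C$ with the following property. If $\tilde u$ is any
random solution for a Borel reaction term $\tilde f$ and an initial condition
$\tilde u_0$, driven by the same noise, and
$\|f-\tilde f\|_\infty+\|u_0-\tilde u_0\|_\infty\le\delta\le1$, then
\begin{equation}
\sup_{t\le T,\ x\in G}\E|u(t,x)-\tilde u(t,x)|\le C\delta^\theta .
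\label{stability}
\end{equation}

(b) Let $a_\pm\ge0$ satisfy $a_+\Psi_{a_-}(R)\ge1$. Then there are a bounded
$f$ with $\kappa_\pm(f)\le a_\pm$ and a $u_0\in C(\Gb)$ for which
(\ref{SPDE}) has two adapted solutions with different laws. If
$a_+\Psi_{a_-}(R)>1$, one can take $f(u)=a_+\Lambda(u)+a_-\Lambda(-u)$, and
the two solutions differ almost surely.
\end{theorem}

Taking equal constants and rescaling $x$ gives the following.

\begin{corollary}
Replace $\Delta$ in (\ref{SPDE}) by $D\Delta$ with $D>0$, and let
$\kappa\ge0$. The equation is well posed for all $u_0$ and all bounded $f$
with $\kappa_\pm(f)\le\kappa$ if and only if
$\kappa R^2<4D\log^2(1+\sqrt2)$.
\end{corollary}

\subsection{Second case: initial conditions away from the singularities}

\begin{assumption}\label{regular}
There are $t_0,\delta_0,L_0>0$ such that, for all $t\le t_0$ and $x\in G$,
the function $f(t,x,\cdot)$ is $L_0$-Lipschitz on
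$[u_0(x)-\delta_0,u_0(x)+\delta_0]$.
\end{assumption}

This assumption does not give uniqueness for short times by a Lipschitz
argument, because near $\Gamma$ the noise can take the solution out of this
interval at once.

\begin{theorem}[Uniqueness II]\label{thm2}
Let Assumption \ref{noise} hold.

(a) Under Assumptions \ref{drift} and \ref{regular}, if $\kappa_-<\infty$,
then (\ref{SPDE}) is well posed.

(b) For every $q>2$ there are $f$ and a constant $u_0$ satisfying Assumptions
\ref{drift} and \ref{regular}, with $\kappa_+=0$ and
$\omega_-\le C\Lambda_q$, for which (\ref{SPDE}) has two adapted solutions
with different laws.
\end{theorem}

\begin{remark}
Part (b) also shows that $\kappa_-<\infty$ cannot be dropped from Theorem
\ref{thm1}(a). Both theorems use the order structure. We make no claim for
systems, or for a noise that has no component of one sign.
\end{remark}

\section{Bounds for the penetration of a boundary signal}

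The first lemma shows that a small flux is felt in the whole domain, with the
exponent found formally in Section 4.

\begin{lemma}\label{lemlower}
Let $a,L\ge0$, $\eta>0$, $0<b_0<\Psi_a(\eta)$ and $b_1>\Psi_a(R+\eta)$. There
is a $t_*>0$ with the following property. Let $0<t_1\le t_*$ and
$\eps\ge e^{-b_0/t_1}$, and let $w\ge0$ solve (\ref{lin}) on $[0,t_1]$ with
$g\ge-a\Lambda(w)-Lw$. Then
\[
w(t,x)\ge e^{-b_1/t}\qquad\text{for } 0<t\le t_1,\ x\in\Gb .
\]
\end{lemma}

\begin{proof}
Fix $t\le t_1$ and $\alpha>0$ with $r:=e^{-\alpha/t}\le e^{-2}$. Concavity
and monotonicity give $\Lambda(w)\le(w+r)\Lambda(r)/r$. Hence $g\ge-A(w+r)$
with the constant $A=a\alpha^2t^{-2}+L$. The function $e^{As}(w(s)+r)$
therefore has a nonnegative source term. Its mild formulation on
$[(1-\mu)t,t]$, where $0<\mu<1$, and the bound $\eps\ge e^{-b_0/t}$ yield
\begin{equation}
w(t)+e^{-\alpha/t}\ge e^{-a\mu\alpha^2/t-Lt}
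\Big(P_{\mu t}\,w((1-\mu)t)+e^{-b_0/t}z(\mu t)\Big).\label{step}
\end{equation}

Choose $\lambda>1$ with $\Psi_a(\eta+\lambda R)<b_1$. For a large integer $N$
put
\[
h=R/N,\qquad \alpha_j=\Psi_a(\eta+\lambda jh),\qquad
\alpha_j'=\Psi_a'(\eta+\lambda jh).
\]
We show by induction on $j=1,\dots,N$ that
\begin{equation}
w(t)\ge e^{-\alpha_j/t}\qquad\text{on }\{\rho\le jh\}\label{induction}
\end{equation}
for all $t\le t_1$ below a bound that does not depend on $w$, $\eps$ or
$t_1$. The case $j=N$ is the assertion.

For $j=1$ take $\alpha=\alpha_1$ and $\mu=h$. By Lemma \ref{lemheat}, on
$\{\rho\le h\}$ the right side of (\ref{step}) is at least
$e^{-(S+o(1))/t}$, where
\[
S=ah\alpha_1^2+b_0+h/4 .
\]
For large $N$ we have $S<\Psi_a(\eta)\le\alpha_1$. So the right side exceeds
$2e^{-\alpha_1/t}$ for small $t$, and (\ref{induction}) follows.

Suppose that (\ref{induction}) holds for $j$. Take $\alpha=\alpha_{j+1}$ and
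$\mu=h/(2\alpha_j')$. Note that $\mu=O(h)$ uniformly in $j$, because
$\alpha_j'\ge\Psi_a'(\eta)>0$. By Lemma \ref{lemheat}, on
$\{\rho\le(j+1)h\}$ the right side of (\ref{step}) is at least
$e^{-(S+o(1))/t}$, where now
\begin{align*}
S&=a\mu\alpha_{j+1}^2+\frac{h^2}{4\mu}+\frac{\alpha_j}{1-\mu}\\
&=\alpha_j+\mu(\alpha_j+a\alpha_j^2)+\frac{h\alpha_j'}2+O(h^2)
=\alpha_j+h\alpha_j'+O(h^2).
\end{align*}
In the last step we used (\ref{eikonal}), and the error is uniform in $j$. By
convexity $\alpha_{j+1}\ge\alpha_j+\lambda h\alpha_j'$. Thus, if $N$ was
fixed large enough, $S<\alpha_{j+1}$ for all $j$, and we conclude as before.
\end{proof}

The next lemma is the matching bound in the other direction. From now on
$x_0\in\Gb$ is a fixed point with $\rho(x_0)=R$.

\begin{lemma}\label{lemupper}
Let $a\ge0$ and $0<b<\Psi_a(R)$. There is a $\delta\in(0,R/4)$ with the
following property. Suppose that $f$ is bounded, that
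$f(t,x,u)\ge a\Lambda(-u)$ for $u<0$, that $u_0\ge-e^{-4}$, and that
$u_0\ge0$ on $\{\rho\ge2\delta\}$. Then for every path there is a $\tau>0$
such that all solutions satisfy
\[
u(t,x)\ge-e^{-b/t}\qquad\text{for } 0<t\le\tau,\ |x-x_0|\le3\sqrt t .
\]
\end{lemma}

\begin{proof}
Choose a small $\delta$ with $\Psi_a((1-\delta)R-4\delta)>b$. There is a
smooth function $\gamma$ on $\Gb$ with
\[
\partial_\nu\gamma=0,\qquad|\nabla\gamma|^2\le1-\delta,\qquad
|\gamma-(1-\delta)\rho+3\delta|\le\delta .
\]
To construct it, use normal coordinates $(\xi,s)$ near $\partial G$ and put
$\Phi(\xi,s)=(\xi,\ell(s))$. Here $\ell$ is smooth, equal to a positive
constant near $0$, and satisfies $0\le\ell'\le1$ and $\ell(s)=s$ for
$s\ge s_0$. Extended by the identity, $\Phi$ maps $\Gb$ into a compact subset
of $G$, moves points by at most $s_0$, and has $|D\Phi|\le1+Cs_0$. Since
$|\nabla\rho|\le1$ in $G$, we can take
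$\gamma=(1-\delta)\tilde\rho\circ\Phi-3\delta$, with $s_0$ small and
$\tilde\rho$ a sufficiently fine mollification of $\rho$.

The function $\psi=\Psi_a(\gamma_+)$ is of class $C^{1,1}$. It vanishes on
$\{\rho\le2\delta\}$, and $\psi(x_0)>b$. By (\ref{eikonal}) and convexity,
\[
|\nabla\psi|^2\le(1-\delta)\psi+a\psi^2,\qquad
\Delta\psi\ge\Psi_a'(\gamma_+)\Delta\gamma\ge-C_1\sqrt\psi .
\]
Let $K=C_1^2/(4\delta)$ and $\sigma=\exp(-3+Kt-\psi/t)$ for $0<t\le1/K$. Then
$\sigma\le e^{-2}$, $\partial_\nu\sigma=0$, and
\[
\frac{\partial_t\sigma-\Delta\sigma}{\sigma}
\ge K+\frac{\delta\psi}{t^2}-\frac{C_1\sqrt\psi}{t}-\frac{a\psi^2}{t^2}
\ge-\frac{a\psi^2}{t^2}\ge-a\log^2\sigma .
\]

Every solution satisfies
\begin{equation}
|u(t)-u_0|\le|Z(t)|+|P_tu_0-u_0|+Mt,\label{short}
\end{equation}
and the right side tends to zero uniformly on $\{\rho\ge\delta\}$. So there
is a $\tau<1/K$ with $u\ge-e^{-3}$ on $[0,\tau]\times\{\rho\ge\delta\}$. For
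small $s>0$ consider $w(t)=-\sigma(t+s)-u(t)$ on $U=\{\rho>\delta\}$. Then
$w\le0$ at time $0$ and on $\{\rho=\delta\}$. On $\{w>0\}$ we have
$-u>\sigma>0$, so that
$\partial_tw-\Delta w\le a\Lambda(\sigma)-a\Lambda(-u)\le0$. Lemma
\ref{lemmax} and $s\to0$ give $u\ge-\sigma\ge-e^{-\psi/t}$ in $U$. As
$\psi>b$ near $x_0$, the claim follows after decreasing $\tau$.
\end{proof}

Where the signal is weak, a second solution can branch off. We construct it
with the following lemma.

\begin{lemma}\label{lembranch}
Let Assumption \ref{drift} hold and let $u$ be a solution. Let
$\zeta\in C([t_0,t_1]\times\Gb)$ be nonnegative, with bounded weak
derivatives $\partial_t\zeta$ and $D^2\zeta$, with $\partial_\nu\zeta=0$ and
$\zeta(t_0)=0$. If
\[
\partial_t\zeta-\Delta\zeta\le f(u+\zeta)-f(u)\qquad
\text{almost everywhere on }\{\zeta>0\},
\]
then $\ou\ge u+\zeta$ on $[t_0,t_1]\times G$.
\end{lemma}

\begin{proof}
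Let $w=u+\zeta-u^n$. Since $u\le u^n$, the set $\{w>0\}$ is contained in
$\{\zeta>0\}$. On it $\partial_tw-\Delta w\le f^n(u+\zeta)-f^n(u^n)\le nw$.
Apply Lemma \ref{lemmax} and let $n\to\infty$.
\end{proof}

We always build $\zeta$ from the same bump. For $x_1\in\Gb$ let $\nu_1=0$ if
$x_1\in G$, and $\nu_1=-2\nu(x_1)$ if $x_1\in\partial G$. Put
\[
\chi(t,x)=X\Big(\frac{x-x_1}{\sqrt t}\Big),\qquad
X(y)=(1-|y-\nu_1|^2)_+^2 .
\]
For small $t$ the support of $\chi(t)$ lies in
$G\cap\{|x-x_1|\le3\sqrt t\}$. At the edge of the ball $|y-\nu_1|<1$ we have
$\nabla X=0$ and $\Delta X=8$. Hence
$-\frac12y\cdot\nabla X-\Delta X\le C_0X-1$ in this ball for some $C_0$, that
is,
\begin{equation}
\partial_t\chi-\Delta\chi\le(C_0\chi-1)/t\qquad\text{on }\{\chi>0\}.
\label{chi}
\end{equation}
In particular, let $m(t)>0$ satisfy $m'\le bt^{-2}m$, and put
\begin{equation}
y(t)=t^{-2}m(t),\qquad\zeta=y\chi,\qquad A(t)=bt^{-2}+C_0t^{-1}.\label{yA}
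\end{equation}
Then
\begin{equation}
\partial_t\zeta-\Delta\zeta\le A\zeta-t^{-3}m\qquad\text{on }\{\zeta>0\}.
\label{zeta}
\end{equation}

\section{The square of the stochastic convolution}

In the second case the singularities of $f$ are reached, for small times,
only where $Z$ is of order one. We show that a source $Z^2$ has a smaller
effect than the flux $\varphi$. It is important that this holds at every
point, including those where both effects are exponentially small.

\begin{lemma}\label{lemsquare}
For every path $V$ there is a constant $C_V$ such that
\[
\int_0^tP_{t-s}\big(Z(s)^2\big)\,ds\le C_V\,t^{1/4}z(t)\qquad
\text{on }\Gb,\ \text{for } t\le T.
\]
\end{lemma}

\begin{proof}
Fix $x\in G$ and omit it from the notation. If $0\le e\le2$, then $k_e\ge0$,
and Taylor's formula together with (\ref{kz}) gives
\[
|k_e'(s)|\le k_e(s)/r+Crs^{-5/2}\qquad\text{for } 0<r\le s/2 .
\]
We have $k_e\le2k$, and $r=cs^{5/4}k(s)^{1/2}$ is admissible for small $c$,
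because $k(s)\le Cs^{-1/2}$. By linearity in $e$ we obtain
\begin{equation}
|k_e'(s)|\le C\|e\|_\infty\,s^{-5/4}k(s)^{1/2}\qquad
\text{for all } e\in C(\partial G).\label{glaeser}
\end{equation}
It follows that
\[
k(t)\le\frac2t\int_{t/2}^tk\,ds+\int_{t/2}^t|k'|\,ds
\le C\int_{t/2}^ts^{-5/4}k(s)^{1/2}ds .
\]
In the definition of $Z$ write $V(t-s)=V(t)+(V(t-s)-V(t))$. The first part
contributes $k_{V(t)}(t)$, which is bounded in absolute value by
$C_Vt^{2/5}k(t)$. For the second part we use (\ref{glaeser}). Together,
\[
|Z(t)|\le C_V\int_0^ts^{2/5-5/4}k(s)^{1/2}ds
=C_V\int_0^ts^{-19/40}\big(s^{-3/4}k(s)\big)^{1/2}ds .
\]
The Cauchy--Schwarz inequality gives
$Z(t)^2\le C_V\int_0^tr^{-3/4}k(r)\,dr$, with $C_V$ independent of $x$.
Finally, by (\ref{kz}),
\[
\int_0^tP_{t-s}\int_0^sr^{-3/4}k(r)\,dr\,ds
=\int_0^tr^{-3/4}\int_r^tk(t-s+r)\,ds\,dr\le4t^{1/4}z(t).
\]
\end{proof}

\section{Proof of the Uniqueness Theorem I}

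We first fix the parameters for part (a). Let $0<\theta<\theta_*$. By
continuity we can choose $\eta>0$, $a_\pm>\kappa_\pm$,
$0<b_0<\Psi_{a_-}(\eta)$ and $b_1>\Psi_{a_-}(R+\eta)$ such that
$\theta<b_0(1/b_1-a_+)$. Define $b_2$ by
\[
\theta=b_0\Big(\frac1{b_1}-\frac1{b_2}\Big),\qquad\text{so that}\qquad
b_0<b_1<b_2<\frac1{a_+}.
\]
Let $H_\pm$ be as in (\ref{H}). The next proposition is the comparison
principle mentioned in the introduction.

\begin{proposition}\label{propcomp}
There is an $\eps_0\in(0,1)$ such that the following holds for
$0<\eps<\eps_0$ and $\delta=\frac12\eps^{1/\theta}$. If $w$ solves
(\ref{lin}) on $[0,T]$ with
\[
w(0)\ge-\delta\qquad\text{and}\qquad g\ge-H_-(w)-H_+(-w)-\delta,
\]
then $w\ge-\eps$ on $[0,T]\times\Gb$.
\end{proposition}

\begin{proof}
Put
\[
t_\eps=\frac{b_0}{|\log\eps|},\qquad s=\frac{b_2-b_1}{b_1}\,t_\eps,\qquad
y(t)=e^{-b_2/(t+s)}.
\]
Then $y$ is increasing, $y(0)=2\delta$, and
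$y(t_\eps)=e^{-b_1/t_\eps}\le\eps$. Since $1/b_2>a_+$, we have for small
$\eps$
\[
y'=\Lambda(y)/b_2\ge a_+\Lambda(y)+(L+1)y\ge H_+(y)+\delta\qquad
\text{on }[0,t_\eps].
\]
We may also assume that $t_\eps\le\min(T,t_*)$, with $t_*$ from Lemma
\ref{lemlower} for $a=a_-$.

The function $\hat w=w+y$ solves (\ref{lin}) with source $g+y'$, and
$\hat w(0)\ge\delta$. Let $t_1\in(0,t_\eps]$ be maximal with $\hat w\ge0$ on
$[0,t_1]\times\Gb$. On this interval $-w\le y$ and $w\le\hat w$, so
\[
g+y'\ge-H_-(w)-H_+(y)-\delta+y'\ge-H_-(\hat w).
\]
As $\eps=e^{-b_0/t_\eps}\ge e^{-b_0/t_1}$, Lemma \ref{lemlower} gives
$\hat w(t_1)\ge e^{-b_1/t_1}>0$. By continuity this forces $t_1=t_\eps$.
Hence $w\ge-y\ge-\eps$ on $[0,t_\eps]$, and
\[
w(t_\eps)\ge e^{-b_1/t_\eps}-y(t_\eps)=0 .
\]
So the hypothesis holds again at time $t_\eps$, and we repeat the argument
until time $T$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
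Here $f$ is continuous in $u$, so $\uu$ and $\ou$ are solutions. Let $\eps$
and $\delta$ be as in Proposition \ref{propcomp}, and let $\tilde u$ be any
solution for the path $V$ with data within $\delta$ of $(f,u_0)$. By
(\ref{H}), the proposition applies to $\ou[V^\eps]-\tilde u$ and to
$\tilde u-\ou[V^{-\eps}]$. Therefore
\begin{equation}
\ou[V^{-\eps}]-\eps\le\tilde u\le\ou[V^\eps]+\eps .\label{sandwich}
\end{equation}
The function $\overline v=\ou-Z$ is bounded by $\|u_0\|_\infty+MT$ for every
path. By (\ref{CM}), the mean length of the interval in (\ref{sandwich}) is,
at every point $(t,x)$,
\[
2\eps+2\eps z+\E\,\overline v[V^\eps]-\E\,\overline v[V^{-\eps}]\le C\eps .
\]
Both $\uu[V]$ and $\ou[V]$ lie in this interval for every small $\eps$. Thus
$\E(\ou-\uu)=0$ everywhere. By continuity $\uu=\ou$ almost surely, and
(\ref{SPDE}) is well posed by Lemma \ref{lemext}. Since $u$ and $\tilde u$
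both lie in the interval, we also get
$\E|u-\tilde u|\le C\eps=C(2\delta)^\theta$ for small $\delta$. For the
remaining $\delta\le1$, (\ref{stability}) holds because $u-\tilde u$ is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
By Lemma \ref{lemext} it suffices to show that $\uu\ne\ou$ with positive
probability, and for every path in the case of strict inequality. We use the
bump $\chi$ with $x_1=x_0$.

\emph{Above the threshold.} Let $a_+\Psi_{a_-}(R)>1$ and
$f(u)=a_+\Lambda(u)+a_-\Lambda(-u)$. Subadditivity gives
$\kappa_\pm(f)\le a_\pm$. Fix $b$ with $1/a_+<b<\Psi_{a_-}(R)$, and take
$\delta$ from Lemma \ref{lemupper} with $a=a_-$. Choose a continuous $u_0$
with values in $[-e^{-4},0]$, equal to $-e^{-4}$ on $\{\rho\le\delta\}$ and
to $0$ on $\{\rho\ge2\delta\}$.

Fix a path. By (\ref{short}), the approximations $u_n$ are negative on
$\{\rho=\delta\}$ up to a time $\tau>0$ that does not depend on $n$. Since
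$f_n(0)\le f(0)=0$, we have $f_n(u_n)\le nu_n$ on $\{u_n>0\}$. Lemma
\ref{lemmax} gives $u_n\le0$, and hence $\uu\le0$, on
$[0,\tau]\times\{\rho>\delta\}$. Together with Lemma \ref{lemupper} this
shows that for small $t$
\[
-m(t)\le\uu\le0\quad\text{on }\{\chi>0\},\qquad m(t)=e^{-b/t}.
\]
Define $y,\zeta,A$ by (\ref{yA}). On $\{\zeta>0\}$ we obtain, for small $t$,
\[
f(\uu+\zeta)-f(\uu)\ge a_+\Lambda(\zeta-m)-a_-\Lambda(m)
\ge a_+\zeta\log^2y-(a_++a_-)\,b^2t^{-2}m .
\]
As $t\to0$ we have $a_+t^2\log^2y\to a_+b^2>b$ and $t^2A\to b$. So the right
side is at least $A\zeta-t^{-3}m$ for small $t$. By (\ref{zeta}) and Lemma
\ref{lembranch}, $\ou\ge\uu+\zeta$ for small $t$.

\emph{At the threshold.} Now let $b=\Psi_{a_-}(R)=1/a_+$. Take $u_0=0$ and
start from
\[
f_0(u)=a_-\big(\Lambda(-u)-\Lambda(u)\big).
\]
This function is odd and nonincreasing. By concavity its lower modulus is at
most $2a_-\Lambda(r/2)$, so $\kappa_-(f_0)\le a_-$. Let $u$ be an adapted
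solution for $f_0$. We apply Lemma \ref{lemupper}, with exponents tending to
$b$, to $u$ and to $-u$, which is a solution for the path $-V$. This shows
that
\[
Y(t):=\sup_{0<s\le t}\ \sup_{|x-x_0|\le3\sqrt s}
\big(b+s\log|u(s,x)|\big)_+\longrightarrow0\qquad\text{as } t\to0
\]
for every path. Choose deterministic times $t_1>t_2>\dots$ tending to zero
with $\mathbb{P}(Y(t_j)>b/(j+1))\le2^{-j-1}$. Put $\eta(t)=b/(j+1)$ on
$(t_{j+1},t_j]$ and
\[
m(t)=\exp\Big(-\int_t^{t_1}\frac{b-\eta(s)}{s^2}\,ds\Big).
\]
Then $m'\le bt^{-2}m$ and $t\log m(t)\to-b$. Since $\eta$ is nondecreasing,
$m(t)\ge e^{-(b-\eta(t))/t}$. Thus, on an event $\Omega_0$ of probability at
least $\frac12$, we have $|u|\le m$ on $\{\chi>0\}$ for $t\le t_1$.

Define $y,\zeta,A$ by (\ref{yA}). Fix $t_0\le t_1$ so small that for
$t\le t_0$ the support of $\chi(t)$ lies in $G$, $y\le e^{-2}$, and
\begin{equation}
2a_-\Lambda(m)+2Am\le t^{-3}m .\label{small}
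\end{equation}
This is possible since the left side is $O(t^{-2}m)$. On
$Q=\{0<t<t_0,\ \chi>0\}$ put
\[
f(t,x,r)=f_0\big(\min(r,m(t))\big)+A(t)\min\big((r-m(t))_+,\,y(t)\big),
\]
and let $f=f_0$ outside $Q$. This $f$ is bounded, and $\kappa_-(f)\le a_-$.
For $r\le e^{-2}$ its upward increments at time $t$ are at most
\[
A(t)\min(r,y(t))\le\Lambda(r)\,
\min\Big(\frac{A(t)}{\log^2y(t)},\ \frac{A(t)}{\log^2r}\Big).
\]
The first quotient tends to $1/b$ as $t\to0$. The second tends to $0$ as
$r\to0$, uniformly for $t$ away from $0$. Hence $\kappa_+(f)\le1/b=a_+$.

On $\Omega_0$ the function $u$ is also a solution for $f$, because $u\le m$
on $Q$. Using $|u|\le m$, $\zeta\le y$ and (\ref{small}), we get on $Q$
\[
f(u+\zeta)-f(u)\ge-2a_-\Lambda(m)+A(\zeta-2m)\ge A\zeta-t^{-3}m .
\]
By (\ref{zeta}) and Lemma \ref{lembranch}, the extremal solutions for $f$
satisfy $\ou\ge u+\zeta\ge\uu+\zeta$ for $t\le t_0$ on $\Omega_0$.
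\end{proof}

\subsection{Application of Uniqueness Theorem I}

Consider a population with a generalized Gompertz law \cite{TBKP} at low
densities, $f(u)=\kappa\Lambda_p(u)$ with $\kappa>0$ and $p\ge1$. The
classical law is $p=1$. For $p>1$ the deterministic equation with $u_0=0$
has, besides zero, the solution
\[
u(t)=\exp\big(-(\kappa(p-1)t)^{-1/(p-1)}\big)\qquad\text{for small } t,
\]
and all its delays in time.

Here $\kappa_-=0$. For $p<2$ also $\kappa_+=0$. Thus (\ref{SPDE}) is well
posed in every domain, for every boundary patch and every noise intensity,
and (\ref{stability}) holds for all $\theta<1$. For $p=2$ we have
$\kappa_+=\kappa$. The equation is then well posed for all initial conditions
if $\kappa R^2<4$, while for $\kappa R^2>4$ uniqueness in law fails for some
initial condition.

\section{Proof of the Uniqueness Theorem II}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
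Fix a path $V$ and $\eps\in(0,1]$. The function $w=\uu[V^\eps]-\ou[V]$ solves
(\ref{lin}) with $w(0)=0$ and $g=f_*(\uu[V^\eps])-f^*(\ou[V])$. We show that
$w>0$ for $t>0$.

We start with small times. Choose $\tau\in(0,t_0]$ such that
$|P_tu_0-u_0|+Mt+z(t)\le\delta_0/4$ for $t\le\tau$. At a point with
$t\le\tau$ and $|Z|\le\delta_0/2$, both $\uu[V^\eps]$ and $\ou[V]$ are within
$3\delta_0/4$ of $u_0$. In this range $f_*=f=f^*$ is Lipschitz by Assumption
\ref{regular}. At all other points we use $|g|\le2M$. Hence
\[
|g|\le L_0|w|+8M\delta_0^{-2}Z^2\qquad\text{for } t\le\tau .
\]
Let $\hat w=w-\eps z$. By Lemma \ref{lemsquare} and (\ref{kz}),
\[
|\hat w(t)|\le C_Vt^{1/4}z(t)+L_0\int_0^tP_{t-s}|\hat w(s)|\,ds .
\]
We iterate this inequality, using $P_{t-s}z(s)\le z(t)$ in each step. The
remainder after $n$ steps is at most $\|\hat w\|_\infty(L_0t)^n/n!$. In the
limit we get $|\hat w(t)|\le C_Ve^{L_0t}t^{1/4}z(t)$. Therefore
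\[
w(t)\ge\big(\eps-C_Ve^{L_0t}t^{1/4}\big)z(t)>0\qquad
\text{on }\Gb\text{ for small } t>0 .
\]

Suppose that there is a first time $t_2>0$ with $\min w(t_2)=0$. On $(0,t_2)$
we have $w>0$. By (\ref{H}) and the continuity of $H_-$, this implies
$g\ge-H_-(w)$ there. We apply Lemma \ref{lemlower} on $[t_2-t_1,t_2]$, with
$a=a_-$, any admissible $\eta,b_0,b_1$, and $t_1\le\min(t_*,t_2)$ so small
that $e^{-b_0/t_1}\le\eps$. It gives $w(t_2)\ge e^{-b_1/t_1}$, a
contradiction.

With $\underline v=\uu-Z$ and $\overline v=\ou-Z$ we have proved
$\overline v[V]\le\underline v[V^\eps]+\eps z$ for every path. By (\ref{CM}),
$\E(\overline v-\underline v)\le C\eps$ at every point. Letting $\eps\to0$,
we find $\uu=\ou$ almost surely, and Lemma \ref{lemext} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
We let absorption create a region that the noise does not reach, and start a
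second solution there. Take a ball $B=B(x_1,2r_1)$ with closure in $G$. Let
$s=|x-x_1|-r_1$ and $n=2/(q-2)$, and put
\[
\pi(x)=\exp(-s^{-n})\quad\text{if } s>0,\qquad\pi(x)=0\quad\text{otherwise}.
\]
For $s>0$ we have $|\Delta\pi|\le Cs^{-2n-2}\pi$ in $B$. Since $2n+2=nq$,
there is a $K$ with $\Delta\pi\le K\Lambda_q(\pi)$ in $B$. Let $h>0$ be the
value of $\pi$ on $\partial B$, and let
\[
f_0(u)=(K+1)\big(\Lambda_q(-u)-\Lambda_q(u)\big).
\]
Choose $t_1\le T/2$ so small that $2t_1\|f_0\|_\infty\le h/3$ and that the
event
\[
\Omega_0=\big\{|Z|\le h/3\ \text{ on }[0,2t_1]\times\partial B\big\}
\]
has probability at least $\frac12$. As $\int_0dr/\Lambda_q(r)<\infty$, we can
choose a constant $u_0\in(0,h/3]$ so small that the solution of
$y'=-\Lambda_q(y)$, $y(0)=u_0$, vanishes for $t\ge t_1$.

Let $u$ be a solution for $f_0$. We have
\[
(\partial_t-\Delta)(y+\pi)\ge-\Lambda_q(y)-K\Lambda_q(\pi)\ge f_0(y+\pi),
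\]
and on $\Omega_0$ we have $|u|\le h$ on $[0,2t_1]\times\partial B$ by
(\ref{short}). Lemma \ref{lemmax}, applied to $\pm u-y-\pi$, gives
$|u|\le y+\pi$ on $[0,2t_1]\times B$. Thus on $\Omega_0$ the solution $u$
vanishes in the cylinder $Q=(t_1,2t_1)\times B(x_1,r_1)$.

Define $f(t,x,\cdot)=\Lambda_{3/2}$ for $(t,x)\in Q$, and $f=f_0$ otherwise.
Then $\kappa_+(f)=0$ and $\omega_-\le C\Lambda_q$. Assumption \ref{regular}
holds because $u_0\ne0$. On $\Omega_0$ the function $u$ is also a solution
for $f$. Put $\zeta(t_1+t)=e^{-1/t^3}\chi(t)$, with the bump centred at
$x_1$. By (\ref{chi}), for small $t$ we have on $\{\zeta>0\}\subset Q$
\[
\partial_t\zeta-\Delta\zeta\le(3t^{-4}+C_0t^{-1})\zeta\le t^{-9/2}\zeta
\le\Lambda_{3/2}(\zeta)=f(u+\zeta)-f(u).
\]
Lemma \ref{lembranch} shows that $\ou\ne\uu$ on $\Omega_0$, and the claim
follows from Lemma \ref{lemext}.
\end{proof}

\subsection{Application of Uniqueness Theorem II}

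A simple model of ignition is $f(t,x,u)=1_{\{u>0\}}+h(t,x)$, where $u$ is the
temperature relative to the ignition point and $h$ is a bounded external
heating. Let the material be cold initially, $u_0<0$ on $\Gb$.

Without noise the solution need not be unique. For $u_0=-1$,
$h=1_{\{t\le1\}}$ and $T>1$, the function
\[
u(t)=\min(t-1,0)+(t-s)_+
\]
is a solution for every ignition time $s\ge1$.

Here $\kappa_-=0$ and Assumption \ref{regular} holds. By Theorem \ref{thm2},
a white noise heat flux of any positive intensity, through any open piece of
the wall, makes the problem well posed. The same is true for autocatalysis of
fractional order, $f=\min(u_+^\alpha,1)+h(t,x)$ with $0<\alpha<1$, whenever
$u_0$ has no zero in $\Gb$.

\end{document}
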